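\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf CP^2}
\newcommand{\Sone}{\mathbf S^1}
\newcommand{\Sg}{\mathcal S_g}

\begin{document}

\title{A cuspidal cubic and $\varepsilon$-holomorphic solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Deroin: for each $\varepsilon>0$, the complex projective plane contains a minimal compact solenoid with $\varepsilon$-holomorphic leaves and a loop of hyperbolic holonomy. The embedding is written down in one step, by carrying the Smale--Williams attractor along a surface made from a cuspidal cubic and lines. The proof applies to the genus $2$ solenoid used by Deroin, and also to Sullivan's original solenoid.
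\end{abstract}

\maketitle

\section{Introduction}

It is not known whether $\CP$ contains a compact lamination by holomorphic curves other than a smooth algebraic curve (see \cite{Du}). The question comes from the \emph{exceptional minimal set problem}. If a leaf of a holomorphic foliation of $\CP$ stayed away from the singular points, its closure would contain a minimal lamination with no invariant transverse measure \cite{CLS} and with a hyperbolic element in its holonomy \cite{BLM}.

Two kinds of laminations have received particular attention: \emph{Levi-flat hypersurfaces}, for which we refer to \cite[\S5]{DS}, and \emph{solenoids}, whose transversals are totally disconnected. Non-trivial holomorphic solenoids do exist in $\mathbf CP^3$; see for instance \cite{FSW}.

In the plane, Deroin obtained solenoids whose leaves are nearly holomorphic. Fix a Hermitian metric on $\CP$. An immersed surface is \emph{$\varepsilon$-holomorphic} if the angle between $P$ and $iP$ is less than $\varepsilon$ for each of its tangent planes $P$. The main theorem of \cite{D1} says that \emph{for each $\varepsilon>0$, some compact minimal solenoid having a loop of hyperbolic holonomy embeds smoothly in $\CP$ with $\varepsilon$-holomorphic leaves}. More precisely, this holds for the Sullivan solenoid $\mathcal S_2$ of genus $2$.

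We give a direct proof of this result (Theorem \ref{main}). It also embeds the solenoid $\mathcal S_0$ of genus $0$, and it exhibits the hyperbolic holonomy as the restriction of a homothety of a complex line. Our comparisons refer to the text of \cite{D1}. The abstract of the later article \cite{D2} states further properties, concerning Lipschitz almost complex structures and Hausdorff dimension, which we do not address.

\section{Structure of the proof}

The proof in \cite{D1} first establishes a normal form for the neighbourhood of an embedded branched surface. It then splits the branched surface infinitely many times, applying the normal form at each stage, and passes to the limit. We replace all of this by one geometric series and one linear interpolation.

In Section \ref{sol} we describe $\Sg$ as the union of two blocks: a Cantor set bundle over a surface $\Sigma$ with two boundary circles, and a cylinder over the dyadic solenoid. In Section \ref{tube} we take an ordinary tubular neighbourhood of a suitably embedded $\Sigma$.

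In Section \ref{emb} we place the Cantor sets in the normal discs by a series $\sum a_nu_n^k$. Such a series is injective on each Cantor set when $0<a_{n+1}\le a_n/3$. This condition is \emph{convex}, so linear interpolation between the two ends of $\Sigma$ embeds the cylinder. In Section \ref{plane} we obtain $\Sigma$ by smoothing the nodes of an explicit curve.

Several ideas are borrowed. The solenoid $\mathcal S_0$ is due to Sullivan \cite{Su}. From \cite{D1} come the solenoids $\Sg$, the idea of closing up a nearly holomorphic surface by merging two sheets into one along a line, and the twisting of the normal framing; our exponent $k$ plays the role of Deroin's normal braid. The series is the classical parametrization of the Smale--Williams attractor \cite{Sm,W}, whose twisted versions are studied in \cite{HO}. No result of these papers is used in the proof.

\section{Sullivan's solenoids}\label{sol}

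A map from a solenoid to a manifold is \emph{smooth} if it is $C^\infty$ along the leaves and all its leafwise derivatives, of order $0$ included, are continuous. It is a \emph{smooth embedding} if it is also injective and immerses each leaf. These are the conventions of \cite{D1}.

\subsection{The dyadic solenoid}
Let
\[
K=\{u=(u_0,u_1,\dots):\ u_n\in\Sone,\ u_{n+1}^2=u_n\}.
\]
The shift $\sigma(u)=(u_1,u_2,\dots)$ is a homeomorphism of $K$. The leaves of $K$ are the orbits of the flow $u\mapsto(e^{i\tau/2^n}u_n)_n$. The transversal $T=\{u_0=1\}$ is identified with the Cantor set $\Z_2$ of dyadic integers by $m\mapsto(e^{2\pi im/2^n})_n$. The first return map of the flow is $m\mapsto m+1$, so all the orbits are dense.

\begin{lemma}\label{series}
Let $k$ be an odd integer, and let $(a_n)_{n\ge1}$ satisfy
\begin{equation}\label{decay}
0<a_{n+1}\le a_n/3\qquad(n\ge1).
\end{equation}
Then $f(u)=\sum_{n\ge1}a_nu_n^k$ is smooth on $K$, and $u\mapsto(u_0,f(u))$ is injective.
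\end{lemma}

\begin{proof}
The $j$-th derivative of $u_n^k$ along the flow has modulus at most $|k|^j$, so $f$ is smooth. Suppose that $u\ne u'$ and $u_0=u'_0$. At the first index $n$ where they differ we have $u'_n=-u_n$. Since $k$ is odd,
\[
|f(u)-f(u')|\ \ge\ 2a_n-2\sum_{j>n}a_j\ \ge\ a_n>0.\qedhere
\]
\end{proof}

\subsection{The solenoid of genus $g$}\label{def}
Let $\Sigma$ be a compact connected oriented surface of genus $g$ with two boundary circles. Choose collars with coordinates $(r,\theta)$, where $\theta\in\Sone$ and $(r,\arg\theta)$ is positively oriented, such that
\[
r\le1\ \text{ near }\ \partial_-\Sigma=\{r=1\},\qquad
r\ge2\ \text{ near }\ \partial_+\Sigma=\{r=2\}.
\]
By the classification of surfaces, any two such surfaces of the same genus are related by a diffeomorphism that preserves $(r,\theta)$ near the boundary.

The \emph{total degree} of a map $\partial\Sigma\to\C^*$ is the sum of its degrees on the two circles, oriented as the boundary of $\Sigma$. Recall that a smooth map to $\Sone$ or $\C^*$, given near $\partial\Sigma$, extends to $\Sigma$ exactly when its total degree is zero. The total degree of $\theta$ is $1-1=0$. Fix any smooth extension $\theta:\Sigma\to\Sone$, and put
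\[
X=\{(q,u)\in\Sigma\times K:\ \theta(q)=u_0\},\qquad A=[1,2]\times K.
\]
Over a disc of $\Sigma$ we can write $\theta=e^{i\tau}$, and the flow trivializes $X$ as the product of this disc with $T$. Over the two collars, a point of $X$ is described by the pair $(r,u)$.

\begin{definition}
The \emph{Sullivan solenoid} $\Sg$ is obtained from $A\sqcup X$ by gluing
\[
(1,u)\in A\ \text{ to }\ (1,u)\in X,\qquad (2,u)\in A\ \text{ to }\ (2,\sigma u)\in X.
\]
The function $r$ and the flow give the smooth structure across the seams.
\end{definition}

This is the space of orbits of \cite[\S3]{D1}, with a collar $A$ inserted. Indeed, $X$ is the inverse limit of the successive double coverings $\Sigma_n=\{(q,w):w^{2^n}=\theta(q)\}$, which have genus $2^ng$, and the shift glues $\partial_-\Sigma_{n+1}$ to $\partial_+\Sigma_n$. Other towers of double coverings are treated in Remark \ref{towers}.

\subsection{Dynamics}

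\begin{proposition}\label{dyn}
The solenoid $\Sg$ is minimal. It contains a loop whose holonomy on the transversal $\{1\}\times T$ is $\sigma^{-1}$, that is, the contraction $m\mapsto2m$ of $\Z_2$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is connected, every leaf meets $\{1\}\times K$, and so contains a dense orbit of the flow there. The closure of a leaf is a union of leaves and contains $\{1\}\times K$. Hence it is all of $\Sg$.

Join the points $\theta=1$ of $\partial_-\Sigma$ and $\partial_+\Sigma$ by a path in $\Sigma$. After adding turns around $\partial_+\Sigma$, we may assume that $\theta$ has degree zero along it. For $u\in T$, the lift starting at $(1,u)$ then ends at $(2,u)\in X$, which is the point $(2,\sigma^{-1}u)\in A$. Decreasing $r$ in $A$ brings us to $(1,\sigma^{-1}u)$. This path is closed when $u=(1,1,\dots)$.
\end{proof}

\section{Tubular neighbourhood of a surface with two ends}\label{tube}

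Let $(x,y)$ be affine coordinates on $\CP$, and set
\[
W=\{1\le|x|\le2,\ |y|\le1\}.
\]

\begin{definition}
Let $0<\eta\le1/4$. A smooth embedding $\Sigma\subset\CP$ is \emph{$\eta$-adapted} if $\Sigma\cap W=\partial\Sigma$ and
\begin{equation}\label{ends}
(x,y)=
\begin{cases}
(r\theta,\ 0)&\text{near }\partial_-\Sigma,\\
(r\theta^2,\ \eta r^{3/2}\theta^3)&\text{near }\partial_+\Sigma.
\end{cases}
\end{equation}
\end{definition}

Thus one end of $\Sigma$ reaches $W$ from inside, along the line $y=0$. The other reaches it from outside, along the two sheets of the cubic $y^2=\eta^2x^3$.

\begin{lemma}\label{nbhd}
If $\Sigma$ is $\eta$-adapted, there are an integer $p$, a disc $\Delta\subset\C$ centred at $0$, and an embedding $\Psi:\Sigma\times\Delta\to\CP$ with $\Psi(q,0)=q$, such that:
\begin{enumerate}
\item[(i)] $\Psi(q,\zeta)=\bigl(x,\ y+(x/|x|)^p\zeta\bigr)$ for $q=(x,y)$ near $\partial\Sigma$;
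\item[(ii)] $\Psi(q,\zeta)\notin W$ for $q\notin\partial\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near its boundary, $\Sigma$ is locally a holomorphic graph over the $x$-axis. Choose a complement $N$ to $T\Sigma$ that equals $\C\,\partial_y$ there. It is an oriented plane bundle, so the complex structure it has near $\partial\Sigma$ extends to all of $N$. This complex line bundle is trivial, because $\Sigma$ has the homotopy type of a graph.

In a trivialization, $\partial_y$ becomes a $\C^*$-valued function near $\partial\Sigma$. Let $p$ be its total degree. By \eqref{ends}, the total degree of $x/|x|$ is $1-2=-1$. Hence $(x/|x|)^p\partial_y$ has total degree zero, and extends to a nowhere vanishing section $\nu$ of $N$.

Put $\Psi(q,\zeta)=\exp_q(\zeta\,\nu(q))$, for a Riemannian metric that is Euclidean near $W$. For small $\Delta$ this is an embedding, by the tubular neighbourhood theorem, and it satisfies (i). Near $\partial\Sigma$ it preserves $x$, which gives (ii) there. The rest of $\Sigma$ lies at positive distance from $W$, so (ii) holds everywhere once $\Delta$ is small enough.
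\end{proof}

\section{Embedding the solenoid}\label{emb}

Fix once and for all a smooth function $\chi:[1,2]\to[0,1]$ that vanishes exactly on $[1,3/2]$ and equals $1$ near $2$. Let
\[
G_\eta=\{y=\pm\eta\,\chi(|x|)\,x^{3/2},\ \ 1\le|x|\le2\}.
\]
Locally, $G_\eta$ is the union of two smooth graphs, which coincide for $|x|\le3/2$.

\begin{proposition}\label{thick}
Let $\Sigma\subset\CP$ be $\eta$-adapted, of genus $g$. There are smooth maps $\Phi_s:\Sg\to\CP$, defined for small $s\ge0$ and depending continuously on $s$ in the $C^\infty$ topology, such that:
\begin{enumerate}
\item[(a)] $\Phi_0$ immerses the leaves, and each of its tangent planes is tangent to $\Sigma$ or to one of the graphs forming $G_\eta$;
\item[(b)] $\Phi_s$ is a smooth embedding for $s>0$;
\item[(c)] for $s>0$, the transversal $\Phi_s(\{1\}\times T)$ lies in the line $x=1$, where the holonomy of Proposition \ref{dyn} reads $y\mapsto(y+s)/3$.
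\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Psi$ and $p$ from Lemma \ref{nbhd}, and set
\[
k=3-2p,\qquad b(u)=\sum_{n\ge1}3^{-n}u_n^k .
\]
Note that $k$ is odd and $|b|\le1/2$. Let $0\le s\le\eta$ with $s\in\Delta$.

\medskip
\textbf{I.} \emph{On $X$.} Define
\[
\Phi_s(q,u)=\Psi\bigl(q,\ s\,b(u)\bigr).
\]
By \eqref{ends} and Lemma \ref{nbhd}(i), this map sends a point $(r,u)$ over the collar of $\partial_-\Sigma$ to $(ru_0,Y_-)$, and a point $(r,\sigma u)$ over the collar of $\partial_+\Sigma$ to $(ru_0,Y_+)$, where
\[
Y_-=s\,u_0^p\,b(u),\qquad Y_+=\eta r^{3/2}u_1^3+s\,u_0^p\,b(\sigma u).
\]
For the second formula, observe that $\theta=u_1$ at the point $(r,\sigma u)$, and that $u_1^2=u_0$.

\medskip
\textbf{II.} \emph{On $A$.} The expressions $Y_\pm$ make sense for all $r>0$. Define
\[
\Phi_s(r,u)=\bigl(ru_0,\ (1-\chi(r))\,Y_-+\chi(r)\,Y_+\bigr).
\]
The formulas on the two sides of each seam coincide. So $\Phi_s$ is a smooth map on $\Sg$, and it depends continuously on $s$ in the $C^\infty$ topology.

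The map $\Phi_0$ is the projection onto $\Sigma$ on $X$, and it equals $(ru_0,\eta\chi(r)r^{3/2}u_1^3)$ on $A$. This proves (a). By compactness, $\Phi_s$ immerses the leaves for all small $s$.

\medskip
\textbf{III.} \emph{Injectivity for $s>0$.} On $X$, the point $\Phi_s(q,u)$ determines $q$ and $b(u)$, since $\Psi$ is injective. As $u_0=\theta(q)$, Lemma \ref{series} shows that it determines $u$.

On $A$, the coordinate $x$ determines $r$ and $u_0$. Since $u_1^3=u_0^pu_1^k$, both $Y_-$ and $Y_+$ have the form $u_0^p\sum_{n\ge1}a_nu_n^k$, with respective coefficients
\[
\Bigl(\frac s3,\ \frac s9,\ \frac s{27},\ \dots\Bigr)
\qquad\text{and}\qquad
\Bigl(\eta r^{3/2},\ \frac s3,\ \frac s9,\ \dots\Bigr).
\]
Both sequences satisfy \eqref{decay}, because $0<s\le\eta$ and $r\ge1$. So does every convex combination of them. By Lemma \ref{series}, the coordinate $y$ then determines $u$.

Finally, on $A$ we have $|Y_\pm|\le2^{3/2}\eta+s/2<1$, so $\Phi_s(A)\subset W$. By Lemma \ref{nbhd}(ii), the image of $\Sg\setminus A$ misses $W$. This proves (b).

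\medskip
For $u\in T$ we have $\Phi_s(1,u)=(1,s\,b(u))$ and $b(\sigma^{-1}u)=(1+b(u))/3$. This proves (c).
\end{proof}

\section{Nearly holomorphic plane surfaces and solenoids}\label{plane}

It remains to find an adapted surface. Let $0<\eta\le1/4$. In homogeneous coordinates $[x:y:z]$, consider two embedded holomorphic discs and two projective lines:
\begin{align*}
D&=\{[x:0:1]:\ |x|\le1\},& L&=\{x=0\},\\
E&=\{[t:\eta:t^3]:\ |t|\le2^{-1/2}\},& L'&=\{y=3x-z\}.
\end{align*}
The disc $E$ is the part $|x|\ge2$ of the cubic $y^2=\eta^2x^3$, with its point at infinity. Writing $x=r\theta$ on $D$ and $1/t=r^{1/2}\theta$ on $E$ gives the formulas \eqref{ends}. The discs meet $W$ exactly along their boundaries. The lines miss $W$, since $|3x-1|\ge2$ when $|x|\ge1$.

\medskip
\textbf{Fact I.} \emph{The discs $D$ and $E$ are disjoint. Each of the five other pairs among $D,E,L,L'$ meets transversally in exactly one point. These five points are distinct and lie outside $W$.}

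\begin{proof}
The discs are disjoint because of the bounds on $|x|$. The line $L$ meets $D$ at $(0,0)$, and meets $E$ at the simple zero $t=0$ of the first coordinate. The line $L'$ meets $D$ at $(1/3,0)$ and $L$ at $(0,-1)$. Its intersection with $E$ is given by $t^3-3t+\eta=0$. On $|t|=2^{-1/2}$ we have $|t^3+\eta|<1<|3t|$. By Rouch\'e's theorem there is exactly one root in the disc, and it is simple. It is not $0$, so the five points are distinct. Each lies on one of the lines, hence outside $W$.
\end{proof}

\textbf{Fact II.} \emph{For every $\varepsilon>0$ and $g\in\{0,2\}$, there is an $\eta$-adapted $\varepsilon$-holomorphic surface of genus $g$.}

\begin{proof}
Let $\Gamma=D\cup E\cup L$ if $g=0$, and $\Gamma=D\cup E\cup L\cup L'$ if $g=2$. We smooth the nodes of $\Gamma$ in the usual way. Around them choose disjoint coordinate balls $|v|^2+|w|^2\le1$, missing $W$, in which $\Gamma=\{vw=0\}$. In each ball, replace $\Gamma$ by
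\[
\{vw=\delta\,\rho(v,w)\},
\]
where $\delta>0$ is small and $\rho$ is a smooth function equal to $1$ on the ball of radius $1/2$ and to $0$ near the unit sphere.

In the ball of radius $1/2$ the new surface is a holomorphic annulus. On the remaining closed shell the function $vw$ has no critical point, so there the new surface tends to $\Gamma$ in the $C^1$ topology as $\delta\to0$. For small $\delta$ we thus obtain an embedded $\varepsilon$-holomorphic surface $\Sigma$. At each node, two discs have been replaced by an annulus, compatibly with the complex orientations.

The surface $\Sigma$ is connected and oriented, has boundary $\partial D\cup\partial E$, and agrees with $\Gamma$ near $W$. Its Euler characteristic is $1+1+2-2\cdot2=0$ in the first case, and $1+1+2+2-2\cdot5=-4$ in the second. So its genus is $g$.
\end{proof}

\begin{theorem}\label{main}
For every $\varepsilon>0$ and $g\in\{0,2\}$, the solenoid $\Sg$ embeds smoothly in $\CP$ with $\varepsilon$-holomorphic leaves. The image is compact and minimal, and contains a loop whose holonomy is the restriction of a homothety of ratio $1/3$.
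\end{theorem}

\begin{proof}
As $\eta\to0$, the graphs forming $G_\eta$ tend to the line $y=0$ in the $C^1$ topology. Fix $\eta\le1/4$ so small that they are $\varepsilon$-holomorphic. Take the surface given by Fact II, identify it with the surface $\Sigma$ of \S\ref{def}, and apply Proposition \ref{thick}.

The map $\Phi_0$ is $\varepsilon$-holomorphic by (a). This condition is $C^1$-open and $\Sg$ is compact, so the embedding $\Phi_s$ is $\varepsilon$-holomorphic for small $s>0$. The remaining assertions follow from Proposition \ref{dyn} and (c).
\end{proof}

Two complements relate the construction to \cite{D1}.

\begin{remark}
The image of $\Phi_0$ is $\Sigma\cup G_\eta$. The map
\[
(r,u_1)\longmapsto\bigl(ru_1^2,\ \eta\chi(r)r^{3/2}u_1^3\bigr)
\]
immerses $[1,2]\times\Sone$ onto $G_\eta$. It identifies $(r,u_1)$ with $(r,-u_1)$ for $r\le3/2$, and makes no other identification. Thus $\Sigma\cup G_\eta$ is an $\varepsilon$-holomorphic embedding of the branched surface $\overline{\Sigma}_g$ of \cite{D1}. For $g=2$ this recovers Theorem 6.1 of that paper.
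\end{remark}

\begin{remark}\label{towers}
The definition in \cite[\S3]{D1} allows any tower of double coverings $\Sigma=\Sigma_0\leftarrow\Sigma_1\leftarrow\cdots$ in which each $\Sigma_n$ has two boundary circles. Then $X$ is the inverse limit of this tower. Over the collars it still has coordinates $(r,u)$, and it is glued to $A$ as before. Our construction embeds these solenoids as well.

First, the collar coordinate $u_n$ extends to a smooth map $\Sigma_n\to\Sone$ that changes sign under the involution of $\Sigma_n\to\Sigma_{n-1}$. Indeed, the mod $2$ cohomology class of this covering is non-zero on $\partial_-\Sigma_{n-1}$, and this circle belongs to a basis of $H_1(\Sigma_{n-1},\Z)$. So the class lifts to an integral class with value $1$ on the circle. Represent the lift by a map $\varphi:\Sigma_{n-1}\to\Sone$ equal to $u_{n-1}$ on both collars. Then $\sqrt\varphi$ is defined on $\Sigma_n$, changes sign under the involution, and equals $\pm u_n$ on each collar. Multiplying it by a circle-valued function on $\Sigma_{n-1}$ corrects the two signs.

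Now take $b=\sum_{n\ge1} c_nu_n^k$, where $c_1=1/3$ and $(c_n)$ satisfies \eqref{decay} and decreases fast enough for the series to converge in $C^\infty$. Two points of a fibre of $X\to\Sigma$ that first differ in $\Sigma_n$ have opposite values of $u_n$, so the estimate of Lemma \ref{series} still applies. The coefficients of $Y_-$ and $Y_+$ become $(sc_1,sc_2,\dots)$ and $(\eta r^{3/2},sc_1,sc_2,\dots)$, and the proofs of (a) and (b) are unchanged. Minimality is proved as before. The return map to $T$ raises by one the level at which two points first differ. It therefore halves dyadic distances, and its fixed point gives the loop of hyperbolic holonomy.
\end{remark}

\end{document}
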